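\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbf R}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\title[The noncommutative APS index theorem]
{A Wiener-Hopf proof of the noncommutative Atiyah-Patodi-Singer index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\smallskip

Carey, Phillips and Rennie used Atiyah-Patodi-Singer (APS) boundary conditions
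to pass from an odd Kasparov module to an even one for a mapping cone algebra,
and showed that the two index pairings agree. We give a short proof of their
theorem. The even pairing is the index of a Wiener-Hopf operator, and a straight
line homotopy reduces this to a Toeplitz index. The argument also removes their
commutation hypothesis from the formula for the Kasparov product.

\tableofcontents
\setlength{\parskip}{.2cm}

\section{Introduction}

The subject of this note is the index theorem of Carey, Phillips and Rennie,
\cite[Theorem 5.1]{CPR}. It compares an odd Kasparov module $(X,\D)$ with the
even module $(\hat X,\hat\D)$ obtained by imposing APS boundary conditions on
$\p_t+\D$ over a half-line. We prove the theorem, together with the construction
on which it rests, without using any result of \cite{CPR}.

The idea can be seen in the classical situation of \cite{APS1,APS3}. Take an
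invertible Dirac operator $\D$ on a closed manifold, with positive spectral
projection $P$, and a smooth unitary function $u$. The problem is to find the
index of $\p_t+u^*\D u$ on the half-cylinder, with the boundary condition
$P\xi(0)=0$. Under this condition $\p_t+\D$ is invertible, and its inverse is the
compression to the half-line of the Fourier multiplier $(i\tau+\D)^{-1}$. Hence
$(\p_t+u^*\D u)(\p_t+\D)^{-1}$ is the Wiener-Hopf operator with symbol
$$u^*(i\tau+\D)\,u\,(i\tau+\D)^{-1}.$$
This operator is bounded and carries no boundary condition. We may therefore move
$\D$ along a straight line to $2P-1$ without having to follow any domains. The
operator at the end of the line is built from $u$, $P$ and the unilateral shift,
and a short calculation gives its index as $-\Index(PuP)$.

We show that this argument works unchanged for $C^*$-modules and partial
isometries. In \cite{CPR} the theorem is obtained by solving differential
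equations with unbounded, time dependent coefficients, by means of four Dyson
expansions and five local parametrices. That method requires $P$ and the kernel
projection of $\D$ to commute with $u\D u^*$ and $u^*\D u$. Our calculation of the
Kasparov product needs neither the solutions nor the commutation hypothesis.
Under that hypothesis \cite{CPR} also expresses the pairing by kernels and
extended $L^2$-solutions, and we prove this statement too. Here the simplifying
observation is that solutions can occur only where $\D$ and $u^*\D u$ have
opposite signs, and there both operators are bounded.

The module $(\hat X,\hat\D)$, the reduction to one equation in Subsection
\ref{ss:reduce} and the spectral splitting in Subsection \ref{ss:ext} come from
\cite{CPR}. The projections $e_v$ go back to Putnam \cite{Put}, and the formula
for the inverse of $\p_t+\D$ to \cite{APS1}. The theorem is applied in
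\cite{AR}, and developed for circle actions in \cite{CNNR}; we know of no proof
of the general statement other than the original one. Its nearest relatives are
the `index equals spectral flow' theorems, for which see \cite{RS,DR} in Hilbert
space and \cite{W,D1,D2,BCDR} for $C^*$-modules. These involve a theory of spectral
flow or the unbounded Kasparov product, and we do not use them. Wiener-Hopf
operators \cite{GK} are a classical tool for boundary problems \cite{BdM}. The
deformation of a linear symbol to one determined by a projection is borrowed from
the proofs of Bott periodicity in \cite{AB,At}.

Section \ref{sec:prelim} collects the standard facts that we quote, and Section
\ref{sec:cone} describes the mapping cone. The even module is constructed in
Section \ref{sec:aps}. The theorem is stated and proved in Section \ref{sec:main},
and Section \ref{sec:ex} applies it to graph algebras.

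\section{Kasparov modules and Wiener-Hopf operators}\label{sec:prelim}

All modules are countably generated right $C^*$-modules over a $C^*$-algebra $B$.
We write $\End(X)$ and $\End^0(X)$ for the adjointable and the compact
endomorphisms of $X$. Our reference for regular operators is \cite{L}.

\subsection{Indices}

An adjointable operator is {\bf Fredholm} if it is invertible modulo compacts. Its
index in $K_0(B)$ is additive for direct sums and products, vanishes on
invertibles, and is invariant under compact perturbations and norm continuous
homotopies. It equals $[\ker L]-[\ker L^*]$ when the operator $L$ has closed
range, \cite[Chapter 4]{GVF}. The index of a regular operator $L$ means that of
$L(1+L^*L)^{-1/2}$, or equivalently that of $L$ as an adjointable map on $\dom L$
with the graph inner product.

Let a $C^*$-algebra $A$ act on $X$, and let $\D$ be self-adjoint and regular on
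$X$. Denote by $\A$ the $*$-algebra of all $a\in A$ such that $a$ and $a^*$
preserve $\dom\D$ and have bounded commutators with $\D$. Then $(X,\D)$ is an
{\bf unbounded Kasparov module} if $\A$ is dense and $a(1+\D^2)^{-1/2}$ is compact
for each $a\in A$. In the even case $X$ is graded, $A$ is even and $\D$ is odd. Put
$\chi(x)=x(1+x^2)^{-1/2}$. We quote the following from \cite{BJ} and
\cite[Sections 17, 18]{Bl}.

(K1) The operator $\chi(\D)$ commutes with $A$ modulo compacts and defines a
$KK$-class. Adding a bounded self-adjoint operator to $\D$ (odd, in the even case)
gives an unbounded Kasparov module with the same class.

(K2) If $\D$ is invertible, then $\sgn\D$ also represents this class. In the even
case let $U$ be the lower left corner of $\sgn\D$, which is unitary. If $e,e'$ are
projections over the unitization and $[e]-[e']\in K_0(A)$, then the Kasparov
product of $[e]-[e']$ with the class is $\Index(eUe)-\Index(e'Ue')$.

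As in (K2), we use the same letter for an operator and its matrix amplifications.
The next lemma is well known (compare the Appendix of \cite{D2}).

\begin{lemma}\label{lm:compress}
In the even case of {\rm(K2)}, let $T$ be the lower left corner of $\D$. Suppose
that $e$ preserves $\dom\D$, that $[\D,e]$ is bounded and that $[\D,e]\D^{-1}$ is
compact. Then $eTe$ is regular and Fredholm, and $\Index(eUe)=\Index(eTe)$.
\end{lemma}

\begin{proof}
With $C=(2e-1)[\D,e]$, the operator $\D+C=e\D e+(1-e)\D(1-e)$ is self-adjoint and
regular. The difference $(\D+C\pm i\mu)^{-1}-(\D\pm i\mu)^{-1}$ is compact, with
norm at most $\|C\|\mu^{-2}$. Since
$$\chi(x)=\frac1\pi\int_0^\infty\big((x+i\mu)^{-1}+(x-i\mu)^{-1}\big)\,d\lambda,
\qquad \mu=\sqrt{1+\lambda^2},$$
it follows that $\chi(e\D e)=e\chi(\D+C)e$ is a compact perturbation of
$e\chi(\D)e$. The segment from $\chi(\D)$ to $\sgn\D$ consists of invertible odd
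operators commuting with $e$ modulo compacts, so its compression by $e$ is a path
of Fredholm operators. Now take lower left corners.
\end{proof}

\subsection{Wiener-Hopf operators}

Let $\R_+=[0,\infty)$. A norm continuous function
$\phi:\R\cup\{\infty\}\to\End(X)$ acts on $L^2(\R)\otimes X$ as a Fourier
multiplier, our convention being that $\p_t$ has symbol $i\tau$. Its compression
to $L^2(\R_+)\otimes X$ is the {\bf Wiener-Hopf operator} $W(\phi)$, and
$\|W(\phi)\|\leq\|\phi\|_\infty$. We need three elementary facts.

(W1) For scalar functions $h\in C_0(\R_+)$ and $\phi\in C_0(\R)$, the operator
$hW(\phi)$ is compact. Indeed, it is Hilbert-Schmidt for Schwartz functions.

(W2) If $\phi\in1+C_0(\R,\End^0(X))$ is pointwise invertible, then $W(\phi)$ is
Fredholm. Indeed, the commutator of $1_{\R_+}$ with a scalar Schwartz multiplier
is Hilbert-Schmidt. By approximation its commutator with $\phi$ is compact, so
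$W(\phi^{-1})$ is a parametrix.

(W3) Put $z(\tau)=(i\tau-1)/(i\tau+1)$ and $Z=W(z)$. Then $Z^*Z=1$ and
$ZZ^*=1-\omega$, where $\omega$ is the rank one projection onto $e^{-t}$. Indeed,
$z$ is the unitary $g\mapsto g-2\int_{-\infty}^te^{-(t-s)}g(s)\,ds$, which
preserves $L^2(\R_+)$, and $Z^*g=0$ is equivalent to $g'=-g$.

\section{The mapping cone algebra and the odd pairing}\label{sec:cone}

{\bf Standing assumptions.} From now on $(X,\D)$ is an odd unbounded Kasparov
$A$-$B$-module, and $F\subset A$ is a $C^*$-subalgebra commuting with $\D$. The
spectrum of $\D$ is discrete, that is, it has finitely many points in each bounded
interval. In \cite{CPR} one has in addition $B=F$ and $\overline{AF}=A$.

Let $\Phi_r$ be the spectral projection of $\D$ at $r$, and put
$$X_0=\Phi_0X,\qquad P=1_{[0,\infty)}(\D),\qquad P^\perp=1-P.$$
For $a\in A$ the operators $a\Phi_r$ are compact. So is $[P,a]$, because $P$ is a
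continuous function of $\chi(\D)$. The {\bf mapping cone algebra} is
$$M=M(F,A)=\{f\in C_0(\R_+,A):f(0)\in F\}.$$
Let $v\in M_k(A)$ be a partial isometry with $p=v^*v$ and $q=vv^*$ in $M_k(F)$. It
defines the class $[e_v]-[e]\in K_0(M)$, where
$$e_v(t)=\begin{pmatrix}1-\frac{1}{1+t^2}q&\frac{-it}{1+t^2}v\\[3pt]
\frac{it}{1+t^2}v^*&\frac{1}{1+t^2}p\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Replacing $X,A,F$ by $X^k,M_k(A),M_k(F)$, we take $k=1$ in all proofs.

The unitary $v:pX\to qX$ is a compact perturbation of $PvP\oplus P^\perp vP^\perp$.
So $PvP:pPX\to qPX$ and $P^\perp vP^\perp:pP^\perp X\to qP^\perp X$ are Fredholm,
the first with parametrix $Pv^*P$, and
\begin{equation}\label{eq:odd}
\Index(P^\perp vP^\perp)=-\Index(PvP)=\Index(Pv^*P).
\end{equation}

\begin{lemma}\label{lm:smooth}
There is a norm continuous path of partial isometries in $A$, all with source $p$
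and range $q$, from $v$ to an element of $\A$.
\end{lemma}

\begin{proof}
Choose $a\in\A$ with $\|a-v\|<1/3$ and put $a_s=q((1-s)v+sa)p$. Then $a_s^*a_s$
and $a_sa_s^*$ are invertible in $pAp$ and $qAq$, and we take the path
$a_s(a_s^*a_s)^{-1/2}$. For $x=p-a_1^*a_1\in\A$ we have $\|x\|<1$ and
$\|[\D,x^n]\|\leq n\|x\|^{n-1}\|[\D,x]\|$. As $\D$ is closed, the binomial series
shows that $(p-x)^{-1/2}\in\A$.
\end{proof}

\section{The Kasparov module with APS boundary conditions}\label{sec:aps}

Let $\E=L^2(\R_+)\otimes X$. Define $T_\pm=\pm\p_t+\D$ initially on those $\xi$ in
the algebraic tensor product of $C_c^\infty([0,\infty))$ and $\dom\D$ which satisfy
$$P\xi(0)=0\quad\mbox{for }T_+,\qquad P^\perp\xi(0)=0\quad\mbox{for }T_-.$$
Integration by parts shows that these operators are formal adjoints, hence
closable, and $T_\pm$ will denote the closures. Following \cite{CPR}, put
$$\hat X=\E\oplus(\E\oplus X_0),\qquad
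\hat\D=\begin{pmatrix}0&T_-\\T_+&0\end{pmatrix}.$$
The algebra $M$ acts on $\E$ by multiplication, and both $M$ and $\hat\D$ are zero
on the summand $X_0$.

Call $h\otimes a$ {\bf admissible} if $h$ is smooth with $h,h'$ bounded, $a\in\A$,
and either $h(0)=0$ or $a\in F$. Such an operator preserves the initial domains,
where
\begin{equation}\label{eq:comm}
[T_\pm,h\otimes a]=\pm h'\otimes a+h\otimes[\D,a].
\end{equation}
It therefore preserves $\dom T_\pm$, and \eqref{eq:comm} holds there too.

\begin{lemma}\label{lm:inverse}
Suppose that $\D$ is invertible, and let $R=W\big((i\tau+\D)^{-1}\big)$. Then $T_+$
and $T_-$ are bijections onto $\E$, with inverses $R$ and $R^*$. Moreover $fR$ and
$fR^*$ are compact for all $f\in C_0(\R_+,A)$.
\end{lemma}

\begin{proof}
We have the norm convergent sum $R=\sum_rR_r\otimes\Phi_r$, where
$R_r=W((i\tau+r)^{-1})$ is given by
$$R_rg(t)=\int_0^te^{-r(t-s)}g(s)\,ds\ \ (r>0),\qquad
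R_rg(t)=-\int_t^\infty e^{-r(t-s)}g(s)\,ds\ \ (r<0).$$
Thus $R_r$ inverts $\p_t+r$ on the Sobolev space $H^1(\R_+)$, with the Dirichlet
condition if $r>0$ and no condition if $r<0$. These are the conditions that
$P\xi(0)=0$ places on the components $\Phi_r\xi$, so $RT_+=1$ on the initial
domain. Next let $x\in\Phi_rX$ and $g\in L^2(\R_+)$. Approximating $R_rg$ in $H^1$
by smooth compactly supported functions with the same boundary condition, we get
$R(g\otimes x)\in\dom T_+$ and $T_+R(g\otimes x)=g\otimes x$. Since $R$ is bounded
and $T_+$ is closed, these two identities give $T_+^{-1}=R$. The same argument
applies to $T_-$, because $R_r^*$ inverts $-\p_t+r$ with the opposite boundary
conditions.

Finally, $(h\otimes a)R=\sum_rhR_r\otimes a\Phi_r$ is compact for $h\in C_0(\R_+)$
and $a\in A$, by (W1), and likewise for $R^*$. These tensors span a dense subspace
of $C_0(\R_+,A)$.
\end{proof}

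\begin{prop}\label{pr:module}
The pair $(\hat X,\hat\D)$ is an even unbounded Kasparov $M$-$B$-module. Let
$\epsilon>0$ be such that $\D$ has no spectrum in $[-\epsilon,0)$. Then replacing
$\D$ by the invertible operator $\D+\epsilon$ changes neither $P$ nor the class of
$(\hat X,\hat\D)$.
\end{prop}

\begin{proof}
Suppose first that $\D$ is invertible. By Lemma \ref{lm:inverse} the closed
symmetric operator $\hat\D$ has a bounded self-adjoint inverse. So
$\hat\D\pm i=(1\pm i\hat\D^{-1})\hat\D$ is onto, and $\hat\D$ is self-adjoint and
regular. The same lemma shows that $f\hat\D^{-1}$ is compact for $f\in M$. The
admissible tensors with compact support span a dense $*$-subalgebra of $M$, and
have bounded commutators with $\hat\D$ by \eqref{eq:comm}.

In general $\D$ and $\D+\epsilon$ define the same boundary conditions, so the
replacement turns $T_\pm$ into $T_\pm+\epsilon$. The summand $X_0$ is a degenerate
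Kasparov module, and both assertions follow from (K1).
\end{proof}

When $X_0\neq0$ the operator $T_+$ is not Fredholm, and \cite{CPR}, like
\cite{APS1}, counts extended solutions. An {\bf extended function} is a sum $g+x$
of an element $g\in\dom T_-$ and a constant function $x\in X_0$, and one sets
$T_-(g+x)=T_-g$. For $v\in\A$ the entries of $e_v-e$ are admissible tensors with
$h\in H^1(\R_+)$, so $e_v$ acts on pairs of extended functions by multiplication.
Write $\ker_\infty$ for a kernel among extended functions, and put
\begin{align*}
\Index_{\rm ext}(e_v\hat\D e_v)&=[\ker e_vT_+e_v]-[\ker_\infty e_vT_-e_v],\\
\Index_{\rm ext}(\hat\D)&=[\ker T_+]-[\ker_\infty T_-],
\end{align*}
the first two kernels being taken in the range of $e_v$. Only the difference of
these expressions is used. The two extended kernels will have a common summand
$(1-q)X_0$, which for nonunital $A$ need not be finitely generated. It is
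cancelled before passing to $K_0(B)$.

\section{Comparison of the even and odd index pairings}\label{sec:main}

\begin{thm}\label{main}
Let $(X,\D)$ and $F\subset A$ satisfy the standing assumptions, and let
$v\in M_k(A)$ be a partial isometry with $v^*v,\,vv^*\in M_k(F)$.

{\rm(1)} The Kasparov product with $(\hat X,\hat\D)$ is given in $K_0(B)$ by
\begin{align*}
\la[e_v]-[e],[(\hat X,\hat\D)]\ra&=-\Index(PvP:v^*vPX^k\to vv^*PX^k)\\
&=\Index(Pv^*P:vv^*PX^k\to v^*vPX^k).
\end{align*}

{\rm(2)} If $v\in M_k(\A)$, and $P$ and $\Phi_0$ commute with $v\D v^*$ and
$v^*\D v$, then this class also equals
$\Index_{\rm ext}(e_v\hat\D e_v)-\Index_{\rm ext}(\hat\D\otimes1_k)$.
\end{thm}

\begin{rems*}
(i) With $B=F$ this contains \cite[Theorem 5.1]{CPR}. Unitaries $u\in M_k(A)$ are
included, since $\overline{AF}=A$ forces the unit of $A$ to lie in $F$, and for
them the pairing is $\Index(Pu^*P)$. As in the proof in \cite{CPR}, the unbounded
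compression in (2) is formed for elements of $M_k(\A)$.

(ii) It is asked in \cite{CPR} whether each class has a representative satisfying
the hypothesis of (2). By (1), no such representative is needed to compute the
pairing.
\end{rems*}

\subsection{Reduction to one equation}\label{ss:reduce}

Both sides of (1) are constant along the path of Lemma \ref{lm:smooth}, so we
assume throughout that $v\in\A$. On the module $Y=pX$ the operator $\D$ has compact
resolvent. We define on $Y$
$$\D'=v^*\D v,\qquad b=\D'-\D=v^*[\D,v],$$
so that $b$ is bounded and self-adjoint. With $\theta=\arctan t$, put
$$J=\begin{pmatrix}-i\sin\theta\;v\\ \cos\theta\;p\end{pmatrix}.
\qquad\mbox{Then}\qquad J^*J=p,\qquad
e_v=\begin{pmatrix}1-q&0\\0&0\end{pmatrix}+JJ^*.$$
The entries of $J$ and $J^*$ are admissible, so they preserve $\dom T_\pm$. Also
$J^*\frac{dJ}{dt}=0$, and $q$ commutes with $T_\pm$. Hence $e_vT_\pm e_v$ is
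unitarily equivalent to the direct sum of $T_\pm$ on $(1-q)\E$ and
\begin{equation}\label{eq:L}
L_\pm:=J^*T_\pm J=\pm\p_t+\cos^2\theta\,\D+\sin^2\theta\,\D'=T_\pm+\sin^2\theta\,b
\end{equation}
on $p\E=L^2(\R_+)\otimes Y$, with domain $p\dom T_\pm$.

\subsection{Deforming the symbol}

In proving (1) we may suppose that $\D$ is invertible, by Proposition
\ref{pr:module}. We have $[\D,v]=[\D,v]p$ and $[\D,v^*]=[\D,v^*]q$. So by
\eqref{eq:comm} each entry of $[T_\pm,e_v]$ is a sum of terms $cf$, with $c$
adjointable and $f\in C_0(\R_+,A)$. Thus $[\hat\D,e_v]\hat\D^{-1}$ is compact by
Lemma \ref{lm:inverse}. Since $eUe=U$ and $T_+$ are invertible, (K2) and Lemma
\ref{lm:compress} show that the Kasparov product is $\Index L_+$.

Now $R$ is an adjointable isomorphism of $p\E$ onto $\dom L_+$, and
$$L_+R=1+bR-b(\cos^2\theta\otimes p)R.$$
The last term is compact by Lemma \ref{lm:inverse}. Therefore
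\begin{equation}\label{eq:WH}
\la[e_v]-[e],[(\hat X,\hat\D)]\ra=\Index(1+bR)
=\Index W\big(1+b(i\tau+\D)^{-1}\big).
\end{equation}

Put $G=2P-1$ and $K=v^*[G,v]\in\End^0(Y)$. For $s\in[0,1]$ let $\D_s=(1-s)\D+sG$,
an invertible self-adjoint operator, and define on $Y$
$$\phi_s(\tau)=v^*(i\tau+\D_s)\,v\,(i\tau+\D_s)^{-1}
=1+\big((1-s)b+sK\big)(i\tau+\D_s)^{-1}.$$
The symbol in \eqref{eq:WH} is $\phi_0$.

\begin{lemma}\label{lm:path}
The operators $W(\phi_s)$ form a norm continuous path of Fredholm operators on
$p\E$.
\end{lemma}

\begin{proof}
The first expression for $\phi_s(\tau)$ shows that it is invertible. By (W2) it
suffices to check that $\phi-1\in C_0([0,1]\times\R,\End^0(Y))$. Let
$\Pi_N=\sum_{|r|\leq N}p\Phi_r$, a finite sum of compact projections. On $\Phi_rY$
the operator $\D_s$ is a scalar of modulus $(1-s)|r|+s>0$, so $(\phi-1)\Pi_N$ lies
in this algebra. For $|r|>N\geq1$ that modulus is at least $\max\{(1-s)N,1\}$, and
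so for all $s$ and $\tau$
$$\|(\phi_s(\tau)-1)(1-\Pi_N)\|\leq\|b\|/N+\|K(1-\Pi_N)\|.$$
The right side tends to zero because $K$ is compact.
\end{proof}

\subsection{Completing the proof of part (1)}

It remains to find the index of $W(\phi_1)$. Since $G$ is $1$ on $PX$ and $-1$ on
$P^\perp X$,
$$v\phi_1=(i\tau+G)v(i\tau+G)^{-1}
=PvP+\bar z\,PvP^\perp+z\,P^\perp vP+P^\perp vP^\perp.$$
By (W3) this says that
$$vW(\phi_1)=V^*vV:p\E\to q\E,\qquad\mbox{where}\quad V=Z\otimes P+1\otimes P^\perp.$$
The operator $V$ is an isometry commuting with $p$ and $q$, and its range
projection is $VV^*=(1-\omega)\otimes1+\omega\otimes P^\perp$. So $V^*vV$ is
unitarily equivalent to the compression of $1\otimes v$ by this projection, which
is
$$\big((1-\omega)\otimes v\big)\oplus\big(\omega\otimes P^\perp vP^\perp\big).$$
The first summand is unitary and $\omega$ has rank one. Hence
$\Index W(\phi_1)=\Index(P^\perp vP^\perp)$. Together with \eqref{eq:WH}, Lemma
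\ref{lm:path} and \eqref{eq:odd}, this proves (1).\qed

\subsection{Extended solutions and the proof of part (2)}\label{ss:ext}

We return to the original $\D$, which may have a kernel. Let $Q_+,Q_0,Q_-$ be the
positive, null and negative spectral projections of $\D'$ on $Y$. Thus
$Q_0=v^*\Phi_0v$ and $Q_++Q_0=v^*Pv$. By the hypothesis of (2), these projections
and $P$ commute with one another and with both $\D$ and $\D'$. The operators
$L_\pm$ therefore split over the six summands $PQ_jY$ and $P^\perp Q_jY$.

The functions $\cos\theta$ and $1-\sin\theta$ lie in $H^1(\R_+)$. So $J^*$
identifies the extended functions in the range of $JJ^*$ with the functions
$g+\sin\theta\,y$, where $g\in\dom L_-$ and $y\in v^*X_0=Q_0Y$. On these $J^*T_-J$
is again the differential expression in \eqref{eq:L}, and we write
$\ker_\infty L_-$ for its kernel.

\begin{lemma}\label{lm:kernels}
Evaluation at $0$ gives isomorphisms
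$$\ker L_+\cong P^\perp Q_+Y,\qquad \ker_\infty L_-\cong PQ_-Y\oplus PQ_0Y.$$
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $|\D'|\geq\delta$ on $Q_\pm Y$. For $\xi$ in the initial
domain,
$$\operatorname{Re}\la\xi|L_\pm\xi\ra=\mp\tfrac12\la\xi(0)|\xi(0)\ra
+\la\xi|(\cos^2\theta\,\D+\sin^2\theta\,\D')\xi\ra.$$
By the boundary conditions, this is at least $\delta\la\xi|\sin^2\theta\,\xi\ra$
over $PQ_+Y$, and at most $-\delta\la\xi|\sin^2\theta\,\xi\ra$ over $P^\perp Q_-Y$.
The inequalities pass to the closures, and multiplication by $\sin\theta$ is
injective. So these two summands carry no solutions.

On each of the other four summands, one of $\D,\D'$ is nonnegative and the other is
nonpositive. As $\D'-\D=b$, both are bounded there by $\|b\|$, and we are dealing
with an ordinary linear differential equation in a Banach space. In more detail,
the graph norm is now equivalent to $\|\xi\|+\|\xi'\|$, and integrating
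$\frac{d}{dt}\la\xi(t)|\xi(t)\ra$ gives $\|\xi(t)\|^2\leq2\|\xi\|\,\|\xi'\|$ on the
initial domain. So elements of $\dom L_\pm$ are continuous functions which vanish
at infinity and satisfy the boundary condition. Integrating the equation shows that
solutions, extended or not, are classical solutions. Conversely, a $C^1$ function
satisfying the boundary condition is in the domain if $\|\xi(t)\|$ and
$\|\xi'(t)\|$ are square integrable.

Each initial value determines exactly one classical solution. Hence $L_+$ has no
solutions over $PQ_-Y$ or $PQ_0Y$, and $L_-$ has none over $P^\perp Q_+Y$ or
$P^\perp Q_0Y$, since in these cases $\xi(0)=0$. In the remaining cases $\xi(0)$ is
free. Using $\theta'=\cos^2\theta$, the equation $L_\pm\xi=0$ there reads
$$\xi'=-|\D'|\xi\pm\theta'b\,\xi.$$
Over $P^\perp Q_+Y$ and $PQ_-Y$, variation of constants and Gronwall's inequality
give $\|\xi(t)\|\leq e^{\pi\|b\|/2-\delta t}\|\xi(0)\|$, so every solution is in
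the kernel. Over $P^\perp Q_0Y$ and $PQ_0Y$ we have $\xi=e^{\pm\theta b}\xi(0)$. If
$\xi(0)\neq0$ this tends to a nonzero limit, with error $O(t^{-1})$ and derivative
$O(t^{-2})$. So $P^\perp Q_0Y$ contributes nothing to $\ker L_+$, while all of
$PQ_0Y$ contributes to $\ker_\infty L_-$.
\end{proof}

On the last four summands $\D$ is bounded and has compact resolvent. Their identity
operators are thus compact, and they define classes in $K_0(B)$. The proof of the
lemma, applied on $X$ with $b=0$, also gives $\ker T_+=0$ and
$\ker_\infty T_-=X_0$. Cancelling $(1-q)X_0$, and using $qX_0\cong Q_0Y$, we obtain
\begin{align*}
\Index_{\rm ext}(e_v\hat\D e_v)-\Index_{\rm ext}(\hat\D)
&=[P^\perp Q_+Y]-[PQ_-Y]-[PQ_0Y]+[Q_0Y]\\
&=[P^\perp(Q_++Q_0)Y]-[PQ_-Y].
\end{align*}
This is the index of the partial isometry $P:(Q_++Q_0)Y\to PY$. Its composite with
the unitary $v^*:qPX\to(Q_++Q_0)Y$ is $Pv^*P$, and (2) is proved.\qed

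\section{An application to graph algebras}\label{sec:ex}

Suppose that $[\D,v]=nv$ with $n>0$. Then $v^*$ carries $q\Phi_rX$ onto
$p\Phi_{r-n}X$. So $Pv^*P$ is onto, and Theorem \ref{main} gives
$$\la[e_v]-[e],[(\hat X,\hat\D)]\ra=\sum_{0\leq r<n}[q\Phi_rX].$$
In \cite[Section 6]{CPR}, $A$ is the $C^*$-algebra of a locally finite graph without
sources, $\D$ generates the gauge action and $F$ is the fixed point algebra. The
partial isometry $S_\mu$ of a path $\mu$ satisfies $[\D,S_\mu]=|\mu|S_\mu$. Its
pairing with $(\hat X,\hat\D)$ is therefore
$\sum_{j=0}^{|\mu|-1}[S_\mu S_\mu^*\Phi_jX]$, in agreement with the value found
there.

\end{document}
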